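\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aver}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{A short proof of the bulk-interface correspondence\\ at junctions in twisted bilayer graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The insulating domains of gated twisted bilayer graphene meet at junctions, through which each valley carries a quantized current. Bal, Cazeaux, Massatt and Quinn expressed this current as a difference of two bulk integrals, by way of a Fredholm index, several invariance theorems and a semiclassical expansion.

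We derive their formula directly from the definition of the current, by inserting a phase-space cutoff in the trace and commuting it once with the resolvent. The argument covers their whole class of elliptic pseudo-differential Hamiltonians. In that generality it produces one more term, which vanishes for the graphene and Dirac models and which, as an example shows, cannot always be omitted. We also obtain the bulk invariants of the bilayer from rotational symmetry, without diagonalizing the Hamiltonian.
\end{abstract}

\section{Introduction}

Two sheets of graphene superposed at a small angle relax into triangular domains of AB and BA stacking. A voltage between the sheets makes every domain insulating. Conduction at low energy is then confined to the domain walls, which meet six at a time \cite{SP}. In a continuum description of one valley of this twisted bilayer graphene (tBLG), the Hamiltonian $H$ is an elliptic operator on the plane, and the net current through a junction is measured by the conductivity
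\begin{equation}\label{eq:sigmaI}
  \sigma_I=\Tr\, i[H,P]\varphi'(H).
\end{equation}
The function $P$ passes from $0$ to $1$ across a curve transverse to the walls, and $\varphi$ passes from $0$ to $1$ across the bulk gap.

The main result of Bal, Cazeaux, Massatt and Quinn \cite[Theorem 4.1]{BCMQ} computes $\sigma_I$ from the two insulators found at the ends of that curve. Their proof first identifies $2\pi\sigma_I$ with a Fredholm index. It deduces that $\sigma_I$ is unchanged when $P$ or $\varphi$ varies and when $H$ is rescaled semiclassically. The trace is then expanded to second order, and unwanted terms are removed by a long cancellation and a further rescaling of $P$. This strategy comes from the treatment of straight interfaces in \cite{Bal22,QB}. A recent proof for differential systems with a straight interface freezes the coefficients and computes a spectral flow \cite{Bal26}. Curved interfaces are treated for lattice models in \cite{DZ}, and by $KK$-theory in \cite{MS}.

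The proof given here uses no index, no spectral flow and no deformation of $H$ or $\varphi$. If $R=(z-H)^{-1}$ and $Q$ is a cutoff to a large ball of phase space, cyclicity of the trace gives
\begin{equation}\label{eq:key}
  \Tr\, Q[H,P]R^2=\Tr\,[R,Q][H,P]R+\Tr\,[P,Q]R .
\end{equation}
An integration in $z$ turns $R^2$ into $\varphi'(H)$, so the left side yields $\sigma_I$ as $Q\to1$. The right side is concentrated where both $P$ and $Q$ vary, which is far from the walls or at large momentum. There the symbol of $H$ is gapped and already slowly varying, so commutators reduce to Poisson brackets. The two terms add up to the Berry curvature wedged with the differentials of the two cutoffs, and the Stokes theorem finishes the proof.

Inserting a \emph{spatial} cutoff in the trace and commuting it with resolvents is an idea of Elgart, Graf and Schenker \cite{EGS}, adapted to curved interfaces by Drouot and Zhu \cite{DZ}. Cutoffs in phase space, and the resulting invariants on a surface enclosing the gapless region, are the basis of the mode-shell correspondence of Jezequel and Delplace \cite{JD}. Our contribution is to combine the two in \eqref{eq:key} and to control all errors by a single integrable weight, for unbounded operators of any positive order.

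One point of the statement needs correcting. The formula of \cite{BCMQ} is stated for tBLG and asserted for a general class of operators, called (H1). On all of (H1) we prove an exact identity with one additional term, coming from large momenta. The printed formula holds precisely when this term tends to zero. That is the case when the leading part of $H$ has constant coefficients, as in the tBLG and Dirac junctions of \cite{BCMQ}, but not for every operator in (H1). For straight interfaces and differential operators, the same term appears in \cite{Bal26} as the cylinder term.

Section \ref{sec:model} presents the bilayer model and its bulk invariants. Section \ref{sec:junction} states the correspondence and gives the example in which the additional term survives. The proofs are in Appendices \ref{app:A} and \ref{app:B}. They use only textbook facts, and no result of the papers above.

\section{Bilayer model}\label{sec:model}

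We write $x\in\Rm^2$ for position, $\xi\in\Rm^2$ for momentum, $\Op$ for the Weyl quantization, and $\aver{\cdot}=(1+|\cdot|^2)^{1/2}$. In the valley $\eta\in\{-1,1\}$, the Hamiltonian is $H=\Op(\sigma)$ with
\begin{equation}\label{eq:tblg}
 \sigma(x,\xi)=\begin{pmatrix}
 \Omega&\bar\kappa&0&\lambda(1-\mu)\\
 \kappa&\Omega&\lambda\mu&0\\
 0&\lambda\mu&-\Omega&\bar\kappa\\
 \lambda(1-\mu)&0&\kappa&-\Omega
 \end{pmatrix},\qquad \kappa=\xi_1+i\eta\xi_2 .
\end{equation}
The gate $\Omega$ and the interlayer coupling $\lambda$ are real and nonzero. The real function $\mu(x)$, bounded with all its derivatives, describes the stacking. The values $\mu=1$ and $\mu=0$ give the two bulk symbols $\sigma_+(\xi)$ and $\sigma_-(\xi)$. With $\Pi_\pm$ the projector onto the positive spectrum of $\sigma_\pm$, the bulk invariants are
\[
  W_\pm=\lim_{M\to\infty}\frac{i}{2\pi}\int_{|\xi|\le M}\tr\,\Pi_\pm\, d\Pi_\pm\wedge d\Pi_\pm .
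\]
A straight wall corresponds to $\mu=\mu(x_2)$ and $P=P(x_1)$, both equal to $0$ near $-\infty$ and to $1$ near $+\infty$. The following is \cite[Theorem 2.1]{BCMQ}.

\begin{theorem}\label{thm:bulk}
The symbols $\sigma_\pm$ have a spectral gap around $0$, and $W_\pm=\mp\eta\sign\Omega$. For a straight wall, $2\pi\sigma_I=W_+-W_-=-2\eta\sign\Omega$.
\end{theorem}

Appendix \ref{app:A} reads $W_\pm$ off the matrices $\sigma_\pm(0)$. The statement on $\sigma_I$ is a special case of the theorem of the next section.

\section{Junction conductivity}\label{sec:junction}

\subsection{Setting}

Two smooth real functions $f,g$ on $\Rm^2$ describe the geometry: the walls lie along $\{f=0\}$, and the current is measured across $\{g=0\}$. Both are homogeneous of degree one for $|x|\ge1$, and they have no common zero on the unit circle. Hence
\begin{equation}\label{eq:fg}
  \aver{(f,g)}\asymp\aver{x},\qquad |\partial^\beta f|+|\partial^\beta g|\le C_\beta\aver{x}^{1-|\beta|}.
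\end{equation}
The tBLG junction has $f=|x|\sin(3\arg x)$ for $|x|\ge1$, and a straight wall has $f=x_2$, $g=x_1$. Our hypothesis on the Hamiltonian is that of \cite{BCMQ}.

\medskip\noindent
\textbf{(H1)} $H=\Op(\sigma)$ acts on $L^2(\Rm^2;\Cm^n)$, with $\sigma$ smooth and Hermitian. For some $m,c>0$, we have $|\partial_x^\beta\partial_\xi^\delta\sigma|\le C_{\beta\delta}\aver{\xi}^{m-|\delta|}$, and all singular values of $\sigma$ are at least $c\aver{\xi}^m-1$. For some $c_0$, we have $\sigma(x,\xi)=\sigma_\pm(\xi)$ where $\pm f(x)\ge c_0$. No $\sigma_\pm(\xi)$ has an eigenvalue in the bounded interval $(E_1,E_2)$.

\medskip
By ellipticity, $H$ is self-adjoint on the Sobolev space $\mathcal H^m$. Let $\varphi$ be smooth, equal to $0$ on $(-\infty,E_1]$ and to $1$ on $[E_2,\infty)$. Let $P(x)$ be bounded with all its derivatives, equal to $0$ where $g\le-c_0$ and to $1$ where $g\ge c_0$. Fix $\alpha\in(E_1,E_2)$.

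We increase $c_0\ge1$ so that $\sigma$ also has no eigenvalue in $(E_1,E_2)$ when $|\xi|\ge c_0$, and put
\[
  \Sigma=\{(x,\xi):|f(x)|\le2c_0,\ |\xi|\le2c_0\}.
\]
The projector $\Pi=\mathbf 1_{(\alpha,\infty)}(\sigma)$ is smooth where $|f|>c_0$ or $|\xi|>c_0$, and so is its curvature
\[
  F=\tr\,\Pi\, d\Pi\wedge d\Pi,\qquad F(U,V)=\tr\,\Pi[\partial_U\Pi,\partial_V\Pi].
\]
This form is closed: $dF=\tr(d\Pi)^3=0$, because $d\Pi$ exchanges the range and the kernel of $\Pi$.

Let $\gamma:\Rm\to\Rm^2$ be a properly embedded smooth curve, with the region $D_+$ on its right and $D_-$ on its left, such that $\pm g\ge0$ on $D_\pm$ outside a bounded set. (In \cite{BCMQ}, $g$ changes sign twice on the unit circle, and $\gamma$ joins the two corresponding rays.) By \eqref{eq:fg}, there is $t_0$ such that $|f(\gamma(t))|>2c_0$ for $|t|\ge t_0$. Thus
\[
  \tau(t,\xi):=\sigma(\gamma(t),\xi)
\]
equals a bulk symbol $\tau_\pm(\xi)\in\{\sigma_+(\xi),\sigma_-(\xi)\}$ for $\pm t\ge t_0$.

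\subsection{Bulk-interface correspondence}

Let $Z_M=[-t_0,t_0]\times\{|\xi|\le M\}$, oriented by $dt\wedge d\xi_1\wedge d\xi_2$. With $\tau_{\pm,z}=z-\tau_\pm$, $z=\alpha+i\omega$, and $\theta$ the polar angle of $\xi$, define
\begin{align*}
  I_\pm^M&=\int_{|\xi|\le M}\int_\Rm\tr\,[\tau_{\pm,z}^{-1}\partial_{\xi_1}\tau_{\pm,z},\,\tau_{\pm,z}^{-1}\partial_{\xi_2}\tau_{\pm,z}]\,\tau_{\pm,z}^{-1}\,d\omega\, d\xi,\\
  \mathcal C^M&=\frac{i}{2\pi}\int_{-t_0}^{t_0}\int_0^{2\pi}F(\partial_\theta,\partial_t)\big|_{|\xi|=M}\,d\theta\, dt ,
\end{align*}
where $F$ is pulled back by $(t,\xi)\mapsto(\gamma(t),\xi)$. We write $I_+-I_-=\lim_{M\to\infty}(I_+^M-I_-^M)$. This is the difference of the integrals over $\Rm^3$ whenever those converge.

\begin{theorem}\label{thm:main}
Assume (H1). Then $[H,P]\varphi'(H)$ is trace-class and, for every $M>2c_0$,
\begin{equation}\label{eq:exact}
  2\pi\sigma_I=\frac{i}{2\pi}\int_{\partial Z_M}F=\frac{i}{8\pi^2}(I_+^M-I_-^M)+\mathcal C^M .
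\end{equation}
Consequently,
\begin{equation}\label{eq:bic}
  2\pi\sigma_I=\frac{i}{8\pi^2}(I_+-I_-)
\end{equation}
if and only if $\mathcal C^M\to0$. This is so whenever $\sup_t|\partial_t\tau(t,\xi)|=o(|\xi|^m)$ as $|\xi|\to\infty$, and in particular for the tBLG Hamiltonian \eqref{eq:tblg}.
\end{theorem}

Formula \eqref{eq:bic} is \cite[Theorem 4.1]{BCMQ}. The proof is in Appendix \ref{app:B}. Quantization, and independence of $P$ and $\varphi$, now come out as consequences.

\begin{corollary}
Under (H1), $2\pi\sigma_I$ is an integer determined by $\tau$ and the gap. For \eqref{eq:tblg} with $\mu=1$ on $\{f\ge c_0\}$ and $\mu=0$ on $\{f\le-c_0\}$, and the gap around $0$,
\[
  2\pi\sigma_I=-(s_+-s_-)\,\eta\sign\Omega,\qquad s_\pm=\sign f(\gamma(\pm t_0)).
\]
\end{corollary}

\begin{proof}
The middle term of \eqref{eq:exact} is the Chern number of the range of $\Pi$ over the closed surface $\partial Z_M$. By \eqref{eq:caps} below, $\frac{i}{8\pi^2}I_\pm$ is the invariant $W_{s_\pm}$, which Theorem \ref{thm:bulk} evaluates.
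\end{proof}

\subsection{Dirac models}

Consider the symbols
\[
  \sigma=\begin{pmatrix}d&\xi_1-i\xi_2\\ \xi_1+i\xi_2&-d\end{pmatrix},\qquad (E_1,E_2)=(-1,1).
\]
For a bulk in which $d=d(|\xi|)$, formula \eqref{eq:rot} with $J=\diag(-\frac12,\frac12)$, together with \eqref{eq:caps}, gives
\begin{equation}\label{eq:dirac}
  \frac{i}{8\pi^2}I^M=\frac12\Big(\frac{d(M)}{\sqrt{M^2+d(M)^2}}-\sign d(0)\Big).
\end{equation}
If $d=d(x)$ is a mass equal to $\pm1$ where $\pm f\ge c_0$, then \eqref{eq:bic} applies and $2\pi\sigma_I=-\frac12(s_+-s_-)$, as found in \cite{BCMQ}.

Now take $f=x_2$, $g=x_1$ and $d=b(x_2)\aver{\xi}$, where $b$ increases smoothly from $1$ to $2$ on a bounded interval. Hypothesis (H1) holds with $m=1$. The gap never closes, so $F$ is smooth and closed on all of $Z_M$, and \eqref{eq:exact} gives $\sigma_I=0$. However, \eqref{eq:dirac} gives
\[
  \frac{i}{8\pi^2}(I_+-I_-)=\frac1{\sqrt5}-\frac1{\sqrt8},
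\]
which is not even an integer. Thus (H1) alone does not imply \eqref{eq:bic}. The estimate used in \cite[Appendix B]{BCMQ} to discard the lateral boundary can fail when $\partial_t\tau$ has the full order $m$.

\section{Conclusion}

The junction conductivity can be computed from its definition. Identity \eqref{eq:key} moves the trace to a part of phase space where the symbol is gapped and slowly varying, and there it becomes a flux of Berry curvature. The number of walls plays no role. The flux has two bulk contributions and one from large momenta. The last vanishes for gated tBLG, which leaves two units of conductivity per wall and per valley.

\appendix

\section{Proof of Theorem \ref{thm:bulk}}\label{app:A}

We use the known principle that rotational symmetry reduces a curvature integral to a difference of angular momenta; see for instance \cite{FBG,VJ}. Suppose that a smooth family of projectors satisfies
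\[
  \Pi(s\cos\theta,s\sin\theta)=e^{i\theta J}\,\Pi(s,0)\,e^{-i\theta J}
\]
for a Hermitian matrix $J$. Then $\partial_\theta\Pi=i[J,\Pi]$. Since $\Pi(\partial_s\Pi)\Pi=0$,
\[
  \tr\,\Pi[\partial_s\Pi,\partial_\theta\Pi]=i\tr J\big(\Pi\,\partial_s\Pi+(\partial_s\Pi)\Pi\big)=i\,\partial_s\tr J\Pi ,
\]
and therefore
\begin{equation}\label{eq:rot}
  \frac{i}{2\pi}\int_{|\xi|\le M}\tr\,\Pi\, d\Pi\wedge d\Pi=\tr J\Pi(0,0)-\tr J\Pi(M,0).
\end{equation}

The matrix $\sigma_+$ is tridiagonal, and so is $\sigma_-$ when the coordinates are ordered $2,1,4,3$. Both have determinant $(|\xi|^2-\Omega^2)^2+\lambda^2\Omega^2>0$. Their eigenvalues are $\pm|\xi|+O(1)$ at infinity, so there is a gap around $0$.

The matrices $\sigma_\pm$, and hence $\Pi_\pm$, have the above symmetry with
\[
  J_+=\eta\diag(-1,0,0,1),\qquad J_-=\eta\diag(0,1,-1,0).
\]
As $M\to\infty$, $\sigma_\pm(M,0)/M$ tends to the direct sum of two copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The diagonal entries of $\Pi_\pm(M,0)$ thus tend to $\frac12$, and $\tr J_\pm\Pi_\pm(M,0)\to0$. At $\xi=0$, the two coordinate vectors on which $J_\pm$ is nonzero are eigenvectors of $\sigma_\pm$, with eigenvalues $\Omega$ and $-\Omega$ in that order. Hence $W_\pm=\tr J_\pm\Pi_\pm(0,0)=\mp\eta\sign\Omega$.

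For a straight wall, take $\gamma(t)=(0,t)$, so that $\tau_\pm=\sigma_\pm$. Then \eqref{eq:bic} and \eqref{eq:caps} give $2\pi\sigma_I=W_+-W_-$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:B}

\subsection{Notation and symbol calculus}

Write $X=(x,\xi)$ and $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. An order function is a positive $u$ with $u(X)\le C\aver{X-Y}^Nu(Y)$ for some $C,N$. The class $S(u)$ consists of the matrix symbols that are $O(u)$ together with each of their derivatives. We use three standard facts; see \cite[Chapters 7--9]{DS} or \cite[Chapters 4 and 8]{Zw}.

\begin{itemize}
\item[(a)] The product $a\sharp_tb=\exp\big(\frac{t}{2i}(\partial_\xi\cdot\partial_{x'}-\partial_x\cdot\partial_{\xi'})\big)a(X)b(X')\big|_{X'=X}$ is continuous from $S(u_1)\times S(u_2)$ to $S(u_1u_2)$, uniformly in $t\in[0,1]$. With $\sharp=\sharp_1$, we have $\Op(a)\Op(b)=\Op(a\sharp b)$.
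\item[(b)] $\Op$ maps $S(1)$ continuously to the bounded operators on $L^2$. Conversely (Beals), if $\Op(\partial^\nu a)$ is bounded for all $\nu$, then $a\in S(1)$, and each seminorm of $a$ is controlled by finitely many of these operator norms.
\item[(c)] If $a$ is a Schwartz function, then $\Op(a)$ is trace-class, and for $b\in S(u)$,
\[
  \Tr\Op(a)\Op(b)=\Tr\Op(b)\Op(a)=(2\pi)^{-2}\int\tr(ab)\,dX .
\]
\end{itemize}

To record the slow variation of symbols away from the walls and at large momentum, we follow \cite[\S18.4--18.5]{Hor} and set
\[
  \rho=\aver{f(x)},\qquad h=\rho^{-1}\aver{\xi}^{-1}.
\]
These are order functions, because $f$ is Lipschitz. Note that $h\le1$, and that $h$ is bounded below on $\Sigma$. We write $a\in\Gamma(u)$ if
\[
  |\partial_x^\beta\partial_\xi^\delta a|\le C_{\beta\delta}\,u\,\rho^{-|\beta|}\aver{\xi}^{-|\delta|}
\]
for all $\beta,\delta$, and $a\in\dot\Gamma(u)$ if this holds for $|\beta|+|\delta|\ge1$. Since $\rho$ is bounded on the support of $\partial_x\sigma$, we have $\sigma\in\Gamma(\aver{\xi}^m)$.

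Let $B_j(a,b)$ be the Taylor coefficients of $a\sharp_tb$ at $t=0$, so that $B_0=ab$ and $B_1=\frac1{2i}\{a,b\}$. For $a\in\dot\Gamma(u_1)$, $b\in\dot\Gamma(u_2)$ and $N\ge1$,
\begin{equation}\label{eq:moyal}
  B_N(a,b)\quad\text{and}\quad a\sharp b-\sum_{j<N}B_j(a,b)\quad\text{belong to }\Gamma(u_1u_2h^N).
\end{equation}
Indeed, $\partial_t^N(a\sharp_tb)$ is a combination of products $\partial^\nu a\,\sharp_t\,\partial^{\nu'}b$ with $|\nu|=|\nu'|=N$, containing in total $N$ derivatives in $x$ and $N$ in $\xi$. By (a) and the Leibniz rule it is bounded in $\Gamma(u_1u_2h^N)$, and Taylor's formula gives \eqref{eq:moyal}.

Symbols will depend on $z=E+i\omega$, with $E$ in a bounded set and $\omega\ne0$. For such symbols, membership in a class means that each constant is $O((1+|\omega|^{-1})^N)$ for some $N$. We use the weights
\[
  w=|\omega|+\aver{\xi}^m,\qquad v=\aver{\xi}^mw^{-2},\qquad\text{for which}\quad w^{-2}\le v\le w^{-1},\quad\int_\Rm v\,d\omega=2 .
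\]
Since $w^{-j}\asymp\min(|\omega|^{-j},\aver{\xi}^{-jm})$, both (a) and \eqref{eq:moyal} hold with these weights uniformly in $z$.

Finally, Borel's construction of almost analytic extensions provides $\tilde\varphi\in C^\infty(\Cm)$ that equals $\varphi(E)$ on the real axis and outside $[E_1,E_2]+i[-1,1]$, and satisfies $\bar\partial\tilde\varphi=O(|\omega|^N)$ for all $N$. Then $\bar\partial\tilde\varphi$ is bounded and supported in the strip $E_1\le E\le E_2$. Put
\[
  \Av[\psi]=-\frac1\pi\int_\Cm\bar\partial\tilde\varphi(z)\,\psi(z)\,d^2z .
\]
If $u$ does not depend on $z$, then $\Av$ maps $\Gamma(uv)$ to $\Gamma(u)$. If $\psi=\sum_{e,j}c_{e,j}(z-e)^{-1-j}$ is rational with real poles and $\psi=O(|z|^{-2})$ at infinity, Green's formula gives
\begin{equation}\label{eq:green}
  \Av[\psi]=\sum_{e,j}c_{e,j}\,\varphi^{(j)}(e)/j! .
\end{equation}
When moreover no pole lies in $(E_1,E_2)$, this becomes
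\begin{equation}\label{eq:res}
  \Av[\psi]=\sum_{e>\alpha}\Res_e\psi=-\frac1{2\pi}\int_\Rm\psi(\alpha+i\omega)\,d\omega .
\end{equation}
By \eqref{eq:green} and the spectral theorem, we have the Helffer--Sj\"ostrand formula $\varphi'(H)=\Av[R^2]$, with $R=(z-H)^{-1}$ and convergence in norm.

\subsection{Resolvent and curvature}

Let $r$ be the Weyl symbol of $R$, and let $G=(z-\sigma)^{-1}$ be the matrix inverse. The first lemma is the usual parametrix construction.

\begin{lemma}\label{lem:res}
We have $r,G\in\Gamma(w^{-1})$ and
\begin{equation}\label{eq:r}
  r-G\in\Gamma(vh),\qquad r-G-\tfrac1{2i}G\{\sigma,G\}\in\Gamma(vh^2).
\end{equation}
The symbol of $\varphi'(H)$ belongs to $\Gamma(h^N)$ for every $N$.
\end{lemma}

\begin{proof}
Self-adjointness and ellipticity give $\|\omega R\|+\|\aver{D}^mR\|\le C(1+|\omega|^{-1})$. By translation covariance, $\Op(r(\cdot+Y))$ is the inverse of $z-\Op(\sigma(\cdot+Y)):\mathcal H^m\to L^2$, which depends smoothly on $Y\in\Rm^4$. Differentiating at $Y=0$ shows that $\Op(\partial^\nu r)$ is a sum of products
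\[
  R\Op(\partial^{\nu_1}\sigma)R\cdots\Op(\partial^{\nu_k}\sigma)R,\qquad\nu_1+\dots+\nu_k=\nu .
\]
Each $\Op(\partial^{\nu_j}\sigma)R$ has norm $O(1+|\omega|^{-1})$. So (b), applied to $\omega R$ and $\aver{D}^mR$, gives $r\in S(w^{-1})$. Applying (a) to the same products gives $r\in\Gamma(w^{-1})$. Likewise $G\in\Gamma(w^{-1})$, because $w|G|\le C(1+|\omega|^{-1})$ and $\partial G=G(\partial\sigma)G$.

The equation $(z-\sigma)\sharp r=1$ reads
\[
  r=G+G(\sigma\sharp r-\sigma r).
\]
By \eqref{eq:moyal}, the map $a\mapsto G(\sigma\sharp a-\sigma a)$ sends $\Gamma(w^{-1}h^N)$ to $\Gamma(vh^{N+1})$. Induction on $N\ge1$ now yields
\[
  r-\sum_{j<N}r_j\in\Gamma(vh^N),\qquad r_0=G,\quad r_j=G\sum_{k=1}^jB_k(\sigma,r_{j-k}),
\]
which contains \eqref{eq:r}. These remainders are holomorphic in $z$, so by Cauchy's inequality their $z$-derivatives lie in the same classes.

The symbol of $\varphi'(H)$ is $\Av[r\sharp r]=-\Av[\partial_zr]$. It lies in $S(1)$, which is the desired bound on $\Sigma$. Outside $\Sigma$, each $r_j$ is rational in $z$, vanishes at infinity and has no pole in $(E_1,E_2)$. A derivative has no residues, so $\Av[\partial_zr_j]=0$ there by \eqref{eq:res}. Only the remainder contributes, and its contribution is in $\Gamma(h^N)$.
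\end{proof}

\begin{lemma}\label{lem:curv}
Let $\Theta(U,V)=\tr\,G(\partial_U\sigma)G(\partial_V\sigma)G$. Outside $\Sigma$,
\[
  F(U,V)=-\Av[\Theta(U,V)]=\frac1{2\pi}\int_\Rm\Theta(U,V)\big|_{z=\alpha+i\omega}\,d\omega .
\]
\end{lemma}

\begin{proof}
At a given point, take an orthonormal eigenbasis of $\sigma$ with eigenvalues $e_j$, and put $\varphi_j=\varphi(e_j)\in\{0,1\}$. Differentiating $[\sigma,\Pi]=0$ gives $(\partial_U\Pi)_{jk}=(\partial_U\sigma)_{jk}/|e_j-e_k|$ when $\varphi_j\ne\varphi_k$. Hence
\begin{equation}\label{eq:kubo}
  F(U,V)=\sum_{\varphi_j\ne\varphi_k}(\varphi_j-\varphi_k)\frac{(\partial_U\sigma)_{jk}(\partial_V\sigma)_{kj}}{(e_j-e_k)^2},
  \qquad
  \Theta(U,V)=\sum_{j,k}\frac{(\partial_U\sigma)_{jk}(\partial_V\sigma)_{kj}}{(z-e_j)^2(z-e_k)} .
\end{equation}
The residues of $(z-e_j)^{-2}(z-e_k)^{-1}$ to the right of $\alpha$ add up to $0$ if $\varphi_j=\varphi_k$, and to $(\varphi_k-\varphi_j)/(e_j-e_k)^2$ otherwise. Now apply \eqref{eq:res}.
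\end{proof}

The integrand of $I_\pm^M$ is $\Theta(\partial_{\xi_1},\partial_{\xi_2})-\Theta(\partial_{\xi_2},\partial_{\xi_1})$ at $x=\gamma(\pm t_0)$. The lemma therefore gives
\begin{equation}\label{eq:caps}
  \frac{i}{8\pi^2}I_\pm^M=\frac{i}{2\pi}\int_{|\xi|\le M}F(\partial_{\xi_1},\partial_{\xi_2})\big|_{t=\pm t_0}\,d\xi .
\end{equation}

\subsection{Computation of the trace}

\emph{Step 1: the two cutoffs.}
Put $\ell=\rho/\aver{x}$ and $\Lambda=\aver{x}\aver{\xi}$, so that $\ell h=\Lambda^{-1}$. Let $p=\chi(g/\rho)$, where $\chi$ is smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Both $dp$ and $P-p$ are supported in $\{|g|\le c_0\rho\}$, where $\ell\asymp1$. Thus \eqref{eq:fg} gives $p\in\dot\Gamma(\ell^N)$ and $P-p\in S(\ell^N)$ for all $N$.

By (a), \eqref{eq:moyal} and Lemma \ref{lem:res}, the operators $[H,p]\varphi'(H)$ and $K=(P-p)\varphi'(H)$ have Schwartz symbols. Moreover $[H,P-p]\varphi'(H)=[H,K]$, which has trace zero by (c). So $[H,P]\varphi'(H)$ is trace-class, and we may replace $P$ by $p$ in \eqref{eq:sigmaI}.

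For $L\ge1$, let $Q=\Op(q)$ with $q(X)=q_0(X/L)$. Here $q_0$ is smooth and scalar, equal to $1$ for $|X|\le1$ and to $0$ for $|X|\ge2$. On the support of $dq$ we have $\rho,\aver{\xi}\le CL$ and $\Lambda\ge L$. Hence, uniformly in $L$,
\[
  q\in\dot\Gamma(\eps),\qquad\eps:=(\Lambda/L)^{1/2}.
\]
The set $\Sigma\cap\supp dp$ is compact, and we take $L$ so large that $q=1$ near it. By (c) and dominated convergence,
\begin{equation}\label{eq:limit}
  \sigma_I=i\lim_{L\to\infty}\Tr\, Q[H,p]\varphi'(H)=i\lim_{L\to\infty}\Av\big[\Tr\, Q[H,p]R^2\big].
\end{equation}

\medskip\noindent
\emph{Step 2: the trace identity.}
Since $q$ is a Schwartz function, (c) allows cyclic permutations. Using $R[H,p]R=[R,p]$, we obtain \eqref{eq:key}:
\begin{align*}
  \Tr\, Q[H,p]R^2=\Tr\, RQ[H,p]R&=\Tr\,[R,Q][H,p]R+\Tr\, Q[R,p]\\
  &=\Tr\,[R,Q][H,p]R+\Tr\,[p,Q]R .
\end{align*}
Write $[a,b]_\sharp=a\sharp b-b\sharp a$. Since $p$ and $q$ are scalar, \eqref{eq:moyal} and \eqref{eq:r} give
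\begin{align*}
  [r,q]_\sharp&\in-i\{G,q\}+\Gamma(\eps w^{-1}h^2),\\
  [\sigma,p]_\sharp&\in-i\{\sigma,p\}+\Gamma(\ell^3\aver{\xi}^mh^2),\\
  [p,q]_\sharp&\in-i\{p,q\}+\Gamma(\eps\ell^3h^2).
\end{align*}
In each line, the Poisson bracket lies in the displayed class with $h$ in place of $h^2$. Multiplying out by \eqref{eq:moyal} and \eqref{eq:r}, and using (c), we find
\begin{equation}\label{eq:four}
  (2\pi)^2\Tr\, Q[H,p]R^2=\int\Big(-\tr\,\{G,q\}\{\sigma,p\}G-\tfrac12\{p,q\}\tr\, G\{\sigma,G\}+[p,q]_\sharp\tr G+\mathcal E\Big)dX,
\end{equation}
where $\mathcal E\in\Gamma(\eps\ell^3h^3v)=\Gamma(L^{-1/2}\Lambda^{-5/2}v)$ uniformly in $L$.

\medskip\noindent
\emph{Step 3: integration in $z$.}
We apply $\Av$ to \eqref{eq:four}. Since $\Lambda^{-5/2}$ is integrable on $\Rm^4$, the term $\mathcal E$ contributes $O(L^{-1/2})$.

In the third term, $[p,q]_\sharp$ is a Schwartz function with integral zero, by (c). We may thus replace $\tr G(X)$ by $\tr G(X)-\tr G(X_0)$, for a fixed $X_0\notin\Sigma$. This difference is $O(\aver{\xi}^m\omega^{-2})$, so Fubini's theorem applies, and by \eqref{eq:green} its image under $\Av$ is
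\[
  \tr\varphi(\sigma(X))-\tr\varphi(\sigma(X_0)).
\]
This function is bounded. It vanishes outside $\Sigma$, because the rank of $\Pi$ is constant on the connected set $\Rm^4\setminus\Sigma$. On $\Sigma$ we have $h\asymp1$, so $[p,q]_\sharp=O(\eps\ell^3h^3)=O(L^{-1/2}\Lambda^{-5/2})$. The third term therefore also contributes $O(L^{-1/2})$.

The first two terms are supported in $\supp dp\cap\supp dq$, a compact set disjoint from $\Sigma$. Let $V_a$ be the vector field $\{\cdot,a\}$. Since $\partial G=G(\partial\sigma)G$, their sum is
\[
  -\Theta(V_q,V_p)-\tfrac12\{p,q\}\sum_j\big(\Theta(\partial_{\xi_j},\partial_{x_j})-\Theta(\partial_{x_j},\partial_{\xi_j})\big).
\]
By Lemma \ref{lem:curv}, $\Av$ sends it to the function in parentheses in the identity
\[
  \Big(F(V_q,V_p)+\{p,q\}\sum_jF(\partial_{\xi_j},\partial_{x_j})\Big)\,dx_1\wedge dx_2\wedge d\xi_1\wedge d\xi_2=dq\wedge dp\wedge F .
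\]
This identity is pointwise linear in $dp$ and symmetric in the indices $1,2$, so it suffices to check it for $dp=dx_1$. In that case $V_p=\partial_{\xi_1}$ and $\{p,q\}=-\partial_{\xi_1}q$, and both sides have the coefficient
\[
  -\partial_{x_2}q\,F(\partial_{\xi_1},\partial_{\xi_2})-\partial_{\xi_1}q\,F(\partial_{\xi_2},\partial_{x_2})-\partial_{\xi_2}q\,F(\partial_{x_2},\partial_{\xi_1}).
\]
Returning to \eqref{eq:limit}, we have shown that
\begin{equation}\label{eq:flux}
  2\pi\sigma_I=\lim_{L\to\infty}\frac{i}{2\pi}\int_{\Rm^4}dq\wedge dp\wedge F .
\end{equation}

\medskip\noindent
\emph{Step 4: the Stokes theorem.}
Multiplying $F$ by a cutoff, we get a smooth form $\tilde F$ on $\Rm^4$ that equals $F$ outside $\Sigma$. Then $d\tilde F$ is supported in $\Sigma$. Since $q=1$ on $\Sigma\cap\supp dp$, integration by parts gives
\[
  \int dq\wedge dp\wedge F=\int dp\wedge d\tilde F
  =\int_{D_-\times\Rm^2}d\big(p\,d\tilde F\big)+\int_{D_+\times\Rm^2}d\big((p-1)\,d\tilde F\big).
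\]
On $\Sigma$, and for $|x|$ large, $p$ is the indicator function of $D_+$ by \eqref{eq:fg}. Hence $p\,d\tilde F$ and $(p-1)\,d\tilde F$ have bounded support in their respective regions. The oriented boundary of $D_-$ is $\gamma$ and that of $D_+$ is $-\gamma$, so the sum equals
\[
  \int_{\gamma\times\Rm^2}d\tilde F=\int_{Z_M}d\tilde F=\int_{\partial Z_M}F .
\]
With \eqref{eq:flux}, this is the first equality in \eqref{eq:exact}. The second follows from \eqref{eq:caps} on the two discs $t=\pm t_0$, since the lateral boundary is oriented by $d\theta\wedge dt$.

Finally, on $|\xi|=M$ with $M$ large, eigenvalues on opposite sides of $\alpha$ are at least $cM^m$ apart, and $\partial_\theta\tau=O(M^m)$. So \eqref{eq:kubo} gives
\[
  |\mathcal C^M|\le CM^{-m}\sup_{t,\,|\xi|=M}|\partial_t\tau| ,
\]
which tends to zero if $\sup_t|\partial_t\tau|=o(|\xi|^m)$. For \eqref{eq:tblg}, $m=1$ and $\partial_t\tau$ is bounded. \qed

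\end{document}
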